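# Normal inference with remeasured samples: a necessary and sufficient condition and the sharp rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** When cases and controls are measured in different batches, remeasuring some controls makes the biological effect identifiable. Ye, Zhang, Wang, Goode and Chen proved that the maximum likelihood estimator is asymptotically normal when the remeasured controls are a non-vanishing fraction of the study and the parameter space is compact. We remove both restrictions and determine exactly when the studentized estimator is asymptotically standard normal. Let $m$ be the number of remeasured controls, $n_0$ the smaller group size, and $\rho$ the between-batch correlation. As $n_0\to\infty$, for every error law with a density and four moments, normality holds if and only if
$$\kappa=\frac1{n_0}+\min\Big\{\frac1m,\ \frac{(1-\rho^2)n_0}{m^2}\Big\}\longrightarrow0 .$$
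For Gaussian errors, the normal approximation and the power formula have error $O(\kappa)$ in finite samples, uniformly over all parameters. When the group sizes are comparable, no test improves on this order uniformly. A closed-form test attains it and never exceeds its nominal level.

## 1 Introduction

Technical differences between batches can be mistaken for biological signal [1]. Methods such as ComBat [2] and surrogate variable analysis [3] are widely used to remove them. However, if all controls were run in one batch and all cases in another, the two effects cannot be separated without more data.

Ye et al. [4] studied a design in which some controls are measured again alongside the cases. Their procedure, ReMeasure, is a z-test based on the Gaussian maximum likelihood estimator (MLE). Their main theorem gives asymptotic normality at a fixed parameter when the numbers of controls, cases and remeasured controls grow proportionally. The design is most useful when few controls are remeasured, a setting outside that theorem. With five remeasured controls, their simulations show type I error inflation that weakens as the correlation rises.

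Related work falls into two groups. The first concerns incomplete bivariate samples. It includes Anderson's likelihood factorization [5], small-sample inference for double sampling [6, 7], and recent efficiency and power theory for prediction-powered inference [8, 9]. The second concerns the accuracy of normal approximations. Kackar and Harville [10] and Rothenberg [11] derived second-order approximations for generalized least squares with an estimated covariance matrix. Finite-sample bounds of order $n^{-1/2}$ are available for regular MLEs [12]. To our knowledge, none of these results characterizes when ReMeasure is valid or gives the order of its error as the correlation approaches one. We use Anderson's factorization, the independence and symmetry argument of [10, 11], and Banerjee's method of combining t quantiles [13].

In this study, we extend the theorem of [4] to arbitrary growth rates and the full parameter space. We then give a necessary and sufficient condition for the z-test, allowing the number of remeasured samples to stay bounded. Finally, we prove matching upper and lower bounds on its accuracy.

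## 2 Results

### 2.1 Problem Setup and Model

Let $C_1$ index the $n_1$ controls, $T_2$ the $n_2$ cases, and $S_1\subseteq C_1$ the $m$ remeasured controls ($m$ is $n_1'$ in [4]). With covariates $z_i\in\mathbb R^p$, $p\ge0$, the model is
$$
\begin{aligned}
&\text{Control (batch 1):}&&x_i=b_0+z_i^\top b+\epsilon_i^{(1)},&&i\in C_1,\\
&\text{Case (batch 2):}&&y_i=a_0+a_1+b_0+z_i^\top b+\epsilon_i^{(2)},&&i\in T_2,\\
&\text{Control (batch 2):}&&y_i=a_1+b_0+z_i^\top b+\epsilon_i^{(2)},&&i\in S_1 .
\end{aligned}
$$
Here $a_0$ is the biological effect and $a_1$ is the batch effect. Subjects are independent, and $\epsilon_i^{(j)}$ has mean zero and variance $\sigma_j^2$. The two errors of a remeasured control have correlation $\rho\in(-1,1)$ and covariance matrix $\Sigma$. Write $\theta=(a_0,a_1,b_0,b,\Sigma)$ and
$$n_0=\min(n_1,n_2),\qquad \delta=\sqrt{1-\rho^2},\qquad\tau=\sigma_2\delta,\qquad\beta=\rho\sigma_2/\sigma_1 .$$

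Let $V=V(\Sigma)$ be the variance of the *oracle* estimator of $a_0$, that is, generalized least squares with $\Sigma$ known. ReMeasure uses the MLE and $\hat V=V(\hat\Sigma)$. We study
$$Z=(\hat a_0-a_0)/\hat V^{1/2}.$$

### 2.2 Validity of the z-test

Theorem 1 shows that the conclusions of [4] hold whenever $m,n_2\to\infty$, however small $m/n_1$ becomes. Theorem 2, our main result, gives the exact boundary. For balanced covariates, errors with densities and four moments, and $n_0\to\infty$,
$$Z\Rightarrow N(0,1)\quad\Longleftrightarrow\quad\kappa\to0\quad\Longleftrightarrow\quad m+\frac1{n_0(1-\rho^2)}\to\infty .$$
For a fixed correlation, $m\to\infty$ is therefore necessary and sufficient. For bounded $m$, a correlation tending to one is not enough: the exact requirement is $1-\rho^2=o(1/n_0)$.

### 2.3 Theoretical Power Analysis

Let $z_\alpha$ be the $(1-\alpha/2)$-quantile of $N(0,1)$. The power formula of [4] is $\pi(a_0/\sqrt V)$, where
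$$\pi(t)=\Phi(t-z_\alpha)+\Phi(-t-z_\alpha).$$
For Gaussian errors and balanced covariates, Theorem 3 shows that the rejection probability of ReMeasure is within $C\kappa$ of this formula for every $a_0$, including $a_0=0$. Without covariates this covers every $m\ge5$. In particular, about $n_0\sqrt{1-\rho^2}$ remeasurements already give accuracy $O(1/n_0)$.

Theorem 4 shows that, for comparable group sizes, every test either exceeds its level or falls short of the oracle power by order $\kappa$ at some nearby parameter. Theorem 5 gives a test of guaranteed level whose power loss is $O(\kappa)$.

## 3 Discussion

Up to a factor of three, the second term of $\kappa$ is the share of the oracle variance contributed by one remeasurement in the model without covariates. Normal inference is thus valid exactly when no single observation matters. Having to estimate $\Sigma$ adds no further condition.

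The results have limitations. The number of covariates is fixed, and the constants are not evaluated. The finite-sample theorems assume Gaussian errors. Theorem 3 requires $m\ge p+5$, whereas Theorem 2 covers all $m\ge p+3$. The lower bound is a local minimax bound, proved without covariates. If $n_1$ and $n_2$ have different orders, it matches the upper bound only up to an additive $O(1/n_0)$.

## 4 Methods

### 4.1 Parameter Estimation

The estimator $\hat\theta$ is the global maximizer of the Gaussian likelihood over all mean parameters and all positive definite $\Sigma$. Ties are broken by taking the lexicographically smallest $\Sigma$.

Throughout, $m\ge p+3$, $n_2\ge p+2$, and the regressors $(1,z_i)$ have full rank within $S_1$ and within $T_2$. If $m\le p+2$, the remeasured values can generically be fitted exactly, and the likelihood is unbounded.

### 4.2 Statistical Inference

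Let $\bar z$ and $\bar x$ be means over $C_1$. Let $\lambda_S$ and $\lambda_T$ be the weight vectors giving the fitted value at $\bar z$ in least squares regression on $(1,z)$ within $S_1$ and $T_2$. Each sums to one, and
$$q_S:=|\lambda_S|^2=\frac{1+d_S}m,\qquad q_T:=|\lambda_T|^2=\frac{1+d_T}{n_2},$$
where $d_S,d_T$ are the squared Mahalanobis distances from $\bar z$ to the two groups. We measure covariate imbalance by
$$L=md_S+n_0d_T .$$
Without covariates, $L=0$.

The test with guaranteed level uses two ordinary regressions.

1. Regress $y$ on $(1,z)$ within $T_2$. Let $\hat y_T$ be the fitted value at $\bar z$, and $s_T^2$ the residual mean square on $\nu_T=n_2-p-1$ degrees of freedom.
2. Regress $y$ on $(1,z,x)$ within $S_1$. Let $\hat y_S$ be the fitted value at $(\bar z,\bar x)$, $q_S^+$ the squared norm of its weights, and $s_S^2$ the residual mean square on $\nu_S=m-p-2$ degrees of freedom.

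Let $t_\nu$ be the $(1-\alpha/2)$-quantile of Student's distribution. We reject $a_0=0$ when
$$(\hat y_T-\hat y_S)^2>t_{\nu_T}^2s_T^2\Big(q_T+\frac1{n_1}\Big)+t_{\nu_S}^2s_S^2\Big(q_S^+-\frac1{n_1}\Big).\tag{1}$$

# Supplementary Information

## S1 Theoretical results

Limits are taken with $p$ fixed. The sample sizes, the nonrandom covariates and $\theta$ may all vary. Define the standardized errors
$$\xi_i=\epsilon_i^{(1)}/\sigma_1\ \ (i\in C_1),\qquad \zeta_i=(\epsilon_i^{(2)}-\beta\epsilon_i^{(1)})/\tau\ \ (i\in S_1),\qquad \eta_i=\epsilon^{(2)}_i/\sigma_2\ \ (i\in T_2).$$
They are uncorrelated, with mean zero and variance one.

**Condition A.** Each of the families $\{\xi_i\}$, $\{(\xi_i,\zeta_i)\}_{i\in S_1}$ and $\{\eta_i\}$ is identically distributed, with a law that is fixed along the sequence.

**Condition B.** The largest leverage in the regression on $(1,z)$ tends to zero within $C_1$ and within $T_2$.

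**Condition C.** The imbalance $L$ is bounded.

For i.i.d. covariates with finite nonsingular covariance, Condition B holds in probability. So does Condition C, provided that $m\to\infty$ or the covariates have a density.

**Theorem 1 (Consistency and joint normality).** *Suppose Conditions A and B hold, $m,n_2\to\infty$, and the largest leverage within $S_1$ tends to zero.*

*(a) Assume either $\limsup|\rho|<1$ or finite fourth moments. Then $\Sigma^{-1/2}\hat\Sigma\Sigma^{-1/2}\to_pI$. For every nonzero linear combination $\psi$ of the mean parameters, with oracle variance $V_\psi$, we have $\hat V_\psi/V_\psi\to_p1$ and $(\hat\psi-\psi)/V_\psi^{1/2}\Rightarrow N(0,1)$.*

*(b) Assume finite fourth moments, and let $\dot\ell$ and $\mathcal I$ be the Gaussian score and information at $\theta$. Then*
$$\mathcal I^{1/2}(\hat\theta-\theta)=\mathcal I^{-1/2}\dot\ell+o_p(1).$$
*The covariance matrix of the leading term is bounded. Along any subsequence where it converges to $\Xi$, the limit law is $N(0,\Xi)$.*

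The proof is unchanged if $b_0$ is fixed at zero. Conditioning on the covariates and applying the delta method recovers both theorems of [4], whose limiting covariance is finite only under fourth moments.

**Theorem 2 (Necessary and sufficient condition).** *Suppose Conditions A–C hold, $n_0\to\infty$, and $(\xi_i,\zeta_i)$ and $\eta_i$ have Lebesgue densities and finite fourth moments. Then $Z\Rightarrow N(0,1)$ if and only if $\kappa\to0$.*

In the remaining theorems the errors are Gaussian, and $c,C>0$ depend only on $p$ and $\alpha$.

**Theorem 3 (Finite-sample accuracy).** *If $m\ge p+5$, then for every $\theta$,*
$$\sup_t|P(Z\le t)-\Phi(t)|+\big|P(|\hat a_0|>z_\alpha\hat V^{1/2})-\pi(a_0/\sqrt V)\big|\le C\min\Big\{(1+L)\kappa,\ \frac1m+\frac1{n_2}\Big\}.$$

For a possibly randomized test $\phi$, let $\operatorname{err}(\phi,\Sigma)$ be the smallest $\varepsilon\ge0$ such that, for all mean parameters,
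$$E\phi\le\alpha+\varepsilon\ \text{ if }a_0=0,\qquad E\phi\ge\pi(a_0/\sqrt{V(\Sigma)})-\varepsilon\ \text{ if }a_0\ne0 .$$

**Theorem 4 (Lower bound).** *Let $p=0$. For all sample sizes and every $\Sigma$, there is $\Sigma'$ with $\Sigma/2\preceq\Sigma'\preceq2\Sigma$ such that every test satisfies*
$$\max\{\operatorname{err}(\phi,\Sigma),\operatorname{err}(\phi,\Sigma')\}\ge c\,\underline\kappa,\qquad \underline\kappa=\frac1{n_1+n_2}+\Big(1-\frac m{n_1}\Big)\min\Big\{\frac1m,\frac{\delta^2n_0}{m^2}\Big\}.$$

We have $0\le\kappa-\underline\kappa\le2/n_0$, so $\underline\kappa\asymp\kappa$ when $n_1\asymp n_2$. The values of $\kappa$ at $\Sigma$ and $\Sigma'$ differ by a factor of at most four.

**Theorem 5 (Guaranteed level).** *Test (1) has type I error at most $\alpha$. If $m\ge p+4$, its rejection probability is within $C(1+L)\kappa$ of $\pi(a_0/\sqrt V)$ for every $\theta$.*

### S1.1 Preliminary lemmas

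Using the true $\Sigma$, transform the data to $x_i/\sigma_1$ on $C_1$, $(y_i-\beta x_i)/\tau$ on $S_1$, and $y_i/\sigma_2$ on $T_2$. The result is $\mu+\mathbf e\in\mathbb R^N$, where $N=n_1+n_2+m$, $\mathbf e=(\xi,\zeta,\eta)$, and $\mu$ ranges over a linear space $\mathcal M$.

Let $P_C,P_S,P_T$ be the projections on the span of $(1,z)$ within $C_1,S_1,T_2$. The three parts of any element of $\mathcal M$ lie in their respective ranges. Also, $\mathcal M$ contains the space $\mathcal M_0$ of vectors constant on each part.

For a symmetric $2\times2$ matrix $F$, put $\ell_1(F)=F_{11}$ and $\ell_2(F)=(\rho,\delta)F(\rho,\delta)^\top$. Ordering coordinates as remeasured pairs, other controls and cases, define
$$\Omega(F)=\operatorname{diag}\big(I_m\otimes F,\ \ell_1(F)I_{n_1-m},\ \ell_2(F)I_{n_2}\big).$$
Then $\Omega(I)=I$, and $\|\Omega(F)\|=\|F\|$ in operator norm. A candidate $\Sigma'$ gives the transformed data covariance $\Omega(B)$, where
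$$B=\begin{pmatrix}s_1&\gamma s_1\\ \gamma s_1&\gamma^2s_1+s_3\end{pmatrix},\qquad s_2:=\ell_2(B)=(\rho+\delta\gamma)^2s_1+\delta^2s_3 .\tag{2}$$
Here $s_1=\sigma_1'^2/\sigma_1^2$, $s_2=\sigma_2'^2/\sigma_2^2$, $s_3=\tau'^2/\tau^2$ and $\gamma=(\beta'-\beta)\sigma_1/\tau$. The MLE corresponds to the minimizer $(\hat{\mathbf r},\hat B)$ of
$$\mathcal D(\mathbf r,B)=\log\det\Omega(B)+\mathbf r^\top\Omega(B)^{-1}\mathbf r,\qquad \mathbf r\in\mathbf e+\mathcal M,\quad B\succ0 .$$
Write $\hat\Omega=\Omega(\hat B)$.

Put $n_3=m$, and let a subscript $S$ on a vector denote restriction to $S_1$. Define
$$n_1u_1=|(I-P_C)\xi|^2,\qquad n_2u_2=|(I-P_T)\eta|^2,\qquad W=|(I-P_S)\xi_S|^2,$$
$$g=\zeta^\top(I-P_S)\xi_S/W,\qquad mu_3=|(I-P_S)(\zeta-g\xi_S)|^2 .$$
Let $h(x)=x-1-\log x$ and $\jmath(x)=x+x^{-1}-2=h(x)+h(1/x)$. Anderson's factorization gives
$$\mathcal D(\mathbf r,B)-\mathcal D_0=\sum_{j=1}^3n_jh(u_j/s_j)+\frac{W(\gamma-g)^2}{s_3}+\Gamma,\tag{3}$$
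where $\mathcal D_0=\sum_jn_j(1+\log u_j)$ and
$$\Gamma=\frac{|P_Cr_\xi|^2}{s_1}+\frac{|P_Tr_\eta|^2}{s_2}+\frac{|P_S(r_\zeta-\gamma r_{\xi,S})|^2}{s_3}.$$
If $u_1,u_2,u_3,W>0$, then (3) has compact sublevel sets, so the MLE exists. Its value at the MLE is at most its value at the truth, namely
$$K=\sum_jn_jh(u_j)+Wg^2+|P_C\xi|^2+|P_T\eta|^2+|P_S\zeta|^2 .$$

Finally, let $\Pi$ project on the span of $(1,z)$ separately within the four pieces $\xi_S,\zeta,\xi_{C_1\setminus S_1},\eta$. It has rank at most $4(p+1)$, fixes $\mathcal M$, and commutes with every $\Omega(F)$. Set
$$Q=|\Pi\mathbf e|^2,\qquad \hat Q=(\Pi\hat{\mathbf r})^\top\hat\Omega^{-1}\Pi\hat{\mathbf r},\qquad U=\operatorname{tr}\jmath(\hat\Omega).$$
Note that $EQ\le4(p+1)$.

**Lemma S.1 (Global control of the MLE).** *We have*
$$U\le C(1+K)^3(1+m/W)\,e^{K/m+K/n_0},\qquad \hat Q\le\min\{\|\hat B^{-1}\|Q,\ K+Q/\hat s_1\}.$$

*Proof.* If $h(x)\le t$, then $e^{-1-t}\le x\le2(1+t)$. Also $(\log x)^2\le Ct(1+t)$, because $h(e^y)\ge c\min(y^2,|y|)$. Apply these facts to $u_j$ and $u_j/\hat s_j$ with $t=K/n_j$. Together with the middle term of (3) and $Wg^2\le K$, they give
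$$\hat s_j^{\pm1}\le C(1+K)e^{K/n_j},\qquad n_j(\log\hat s_j)^2\le CK(1+K),\qquad \hat\gamma^2\le2K(1+\hat s_3)/W.\tag{4}$$
By (2), $U=\sum_jn_j\jmath(\hat s_j)+m\hat\gamma^2(\hat s_1+1/\hat s_3)$. The first claim follows from $\jmath(s)\le(\log s)^2\max(s,1/s)$.

Since $\hat{\mathbf r}$ minimizes $\mathbf r^\top\hat\Omega^{-1}\mathbf r$ and $(I-\Pi)\hat{\mathbf r}=(I-\Pi)\mathbf e$, we have $\hat Q\le\|\hat B^{-1}\|Q$. Moreover, with $\Pi_\xi$ the part of $\Pi$ acting on $\xi$,
$$\hat Q=\hat\Gamma+|(\Pi_\xi-P_C)\xi|^2/\hat s_1\le K+Q/\hat s_1.\qquad∎$$

**Lemma S.2 (Tightness and moments).**

*(a) Suppose Condition A holds with finite fourth moments and $n_0\to\infty$. If $m\to\infty$ or the errors have densities, then $K$, $m/W$, $U$ and $\hat Q$ are $O_p(1)$.*

*(b) For Gaussian errors, $m\ge p+5$ and $n_0$ larger than a constant depending on $p$, we have $EK+E\{U(1+\hat Q)\}\le C$.*

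*Proof.* (a) If $n_j\to\infty$, then $u_j=1+O_p(n_j^{-1/2})$. If $m\to\infty$, then $W/m\to_p1$ and $g=O_p(m^{-1/2})$. If $m$ is constant, pass to a subsequence on which $P_S$ converges. Since $I-P_S$ has rank at least two, the limits of $W$ and $u_3$ are almost surely positive. Thus $K$ and $m/W$ are tight, and Lemma S.1 applies.

(b) Suppose $nu\sim\chi^2_{n-d}$ with $0\le d\le p+2$. By Stirling's formula, the density of $u$ is at most $C\sqrt n\,u^{-1-d/2}e^{-nh(u)/2}$. Also $u^{-d/2}e^{-dh(u)/2}\le e^{d/2}$. Hence, for $0\le s\le(n-d)/(2n)-\varepsilon$,
$$Ee^{snh(u)}\le C\sqrt n\int e^{-\varepsilon nh(e^y)}\,dy\le C_\varepsilon .\tag{5}$$

Take $\varepsilon=1/\{100(p+5)\}$, $n_0\ge2/\varepsilon$ and $s=1/m+3\varepsilon\le0.206$. Lemma S.1 gives
$$U^{1+\varepsilon}\le C(1+m/W)^{1+\varepsilon}e^{sK}.$$
The four objects $(u_1,W)$, $u_2$, $u_3$ and $K-\sum_jn_jh(u_j)\sim\chi^2_{3p+4}$ are independent. Bound (5) applies to $u_2$. It applies to $u_3$ because $(m-p-4)/(2m)\ge4\varepsilon$.

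For $(u_1,W)$, use Hölder's inequality with exponents $7/3$ and $7/4$. Bound (5) applies to $u_1$ with $7s/3$ in place of $s$. Since $W\sim\chi^2_{m-p-1}$ has at least four degrees of freedom, $m/W$ has a bounded moment of order $7(1+\varepsilon)/4<2$.

Thus $EU^{1+\varepsilon}+Ee^{\varepsilon K}\le C$. By (4) and Lemma S.1, $\hat Q$ has a bounded moment of order $1+1/\varepsilon$ once $n_0$ is large enough. Hölder's inequality completes the proof. ∎

For a linear combination $\psi$ of the mean parameters, there is a unit vector $\mathbf c\in\mathcal M$ with $\psi=V_\psi^{1/2}\mathbf c^\top\mu$. Therefore
$$\frac{\hat\psi-\psi}{V_\psi^{1/2}}=G+\Delta,\qquad G=\mathbf c^\top\mathbf e,\quad\Delta=-\mathbf c^\top\hat{\mathbf r}.$$
Put $R=\hat V_\psi/V_\psi$ and $J=\mathbf c^\top\jmath(\hat\Omega)\mathbf c$. Let $\omega\le1$ be the squared norm of the coordinates of $\mathbf c$ on the $m$ pairs.

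**Lemma S.3 (Comparison with the oracle).** *We have*
$$\Delta^2\le J\hat Q,\qquad 0\le\mathbf c^\top\hat\Omega\mathbf c-R\le J,\qquad \jmath(R)\le J,\qquad J\le U(\omega/m+2/n_0).$$

*Proof.* The normal equations give $\mathbf c^\top\hat\Omega^{-1}\hat{\mathbf r}=0$. Hence
$$\Delta=\mathbf c^\top(\hat\Omega^{-1/2}-\hat\Omega^{1/2})\,\hat\Omega^{-1/2}\Pi\hat{\mathbf r},$$
and Cauchy–Schwarz gives the first claim.

By the Gauss–Markov theorem, $R=\min\{\mathbf x^\top\hat\Omega\mathbf x:\mathbf x-\mathbf c\perp\mathcal M\}$. Every such $\mathbf x$ has $\mathbf x^\top\mathbf c=1$, so
$$2-\mathbf c^\top\hat\Omega^{-1}\mathbf c\le(\mathbf c^\top\hat\Omega^{-1}\mathbf c)^{-1}\le R\le\mathbf c^\top\hat\Omega\mathbf c .$$
This proves the second claim. It also proves the third, by Jensen's inequality, because $\jmath$ is convex and $\jmath(x)=\jmath(1/x)$.

Finally, $J\le\omega\operatorname{tr}\jmath(\hat B)+\jmath(\hat s_1)+\jmath(\hat s_2)$, and each of $m\operatorname{tr}\jmath(\hat B)$, $n_1\jmath(\hat s_1)$, $n_2\jmath(\hat s_2)$ is at most $U$. ∎

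Let $\Lambda$ be the Frobenius projection of $\mathbf e\mathbf e^\top-I$ on the space of symmetric matrices $\operatorname{diag}(I_m\otimes F,f_1I,f_2I)$. Let $\Omega(H_0)$ be its projection on the subspace $\{\Omega(F)\}$. The entries of $\Lambda$ are centered block averages. Under fourth moments, therefore, $EH_0=0$ and $mE\|H_0\|^2\le E\|\Lambda\|_F^2\le C$.

**Lemma S.4 (Linearization).** *Let $H=\hat B-I$ and $Y=Q+U+\|\Lambda\|_F^2$. On the event $\|H\|\le1/2$,*
$$\sqrt m\,\|H-H_0\|\le\|\Omega(H-H_0)\|_F\le CY/\sqrt m .$$

*Proof.* For symmetric $F$, put $\Psi=\hat\Omega^{-1}\Omega(F)\hat\Omega^{-1}$. The first-order condition in $B$ is $\operatorname{tr}(\Psi\hat\Omega)=\hat{\mathbf r}^\top\Psi\hat{\mathbf r}$. Subtracting $\mathbf e^\top\Psi\mathbf e$ gives
$$\operatorname{tr}\{\Psi(\Omega(H)-\Lambda)\}=(\Pi\hat{\mathbf r})^\top\Psi\,\Pi\hat{\mathbf r}-(\Pi\mathbf e)^\top\Psi\,\Pi\mathbf e .$$
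On the stated event, the right side is at most $C\|F\|Q$ in absolute value. Also $\|\Psi-\Omega(F)\|_F\le C\|F\|\,\|\Omega(H)\|_F$ and $\|\Omega(H)\|_F^2\le\frac32U$. Consequently,
$$|\operatorname{tr}\{\Omega(F)\Omega(H-H_0)\}|=|\operatorname{tr}\{\Omega(F)(\Omega(H)-\Lambda)\}|\le C\|F\|Y .$$
Take $F=H-H_0$ and use $\sqrt m\|F\|\le\|\Omega(F)\|_F$. ∎

To describe the weights for $\psi=a_0$, put
$$v=\frac1{n_2}+\frac{\rho^2}{n_1}+\frac{\delta^2}m,\qquad w=\frac{\delta^2}{mv}.$$
Since $v$ lies between $\max(1/n_0,\delta^2/m)$ and three times that number,
$$\tfrac13\min(1,\delta^2n_0/m)\le w\le\min(1,\delta^2n_0/m),\qquad 1/n_0+w/m\le\kappa .\tag{6}$$
Let $\mathbf c_0\in\mathcal M_0$ be the unit vector with $\mathbf c_0^\top\mathbf e=(\bar\eta-\rho\bar\xi-\delta\bar\zeta)/\sqrt v$. Each of its squared coordinates is at most $\kappa$.

**Lemma S.5 (Oracle weights).** *For $\psi=a_0$,*
$$\sigma_2^2v\le V\le\sigma_2^2(q_T+\rho^2/n_1+\delta^2q_S)\le\sigma_2^2v(1+L\kappa).$$
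*Moreover, $|\mathbf c-\mathbf c_0|^2\le L\kappa$ and $\omega/m\le2(1+L)\kappa$.*

*Proof.* Substitution in the model shows that, for all $\mu\in\mathcal M$,
$$a_0=\mathbf d^\top\mu:=\sigma_2(\lambda_T^\top\mu_\eta-\rho\bar\mu_\xi-\delta\lambda_S^\top\mu_\zeta).\tag{7}$$
Thus $\sqrt V\mathbf c$ is the projection of $\mathbf d$ on $\mathcal M$. This gives $V\le|\mathbf d|^2$ and $\sqrt V\mathbf c^\top\mathbf c_0=\mathbf d^\top\mathbf c_0=\sigma_2\sqrt v$. Further, $|\mathbf d|^2/(\sigma_2^2v)\le1+d_T+wd_S\le1+L\kappa$.

It follows that $|\mathbf c-\mathbf c_0|^2\le2-2(1+L\kappa)^{-1/2}\le L\kappa$. The pair coordinates of $\mathbf c_0$ have squared norm at most $w+m/n_1\le m\kappa$, which gives the last claim. ∎

### S1.2 Proof of Theorem 1

**Step 1: Consistency of the covariance.** Under fourth moments, $\operatorname{tr}\jmath(\hat B)\le U/m\to_p0$ by Lemma S.2, so $\hat B\to_pI$.

Suppose instead that $\limsup|\rho|<1$. The law of large numbers gives $u_j\to_p1$, $W/m\to_p1$ and $g\to_p0$. Evaluate (3) at
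$$\mathbf r=\mathbf e,\qquad s_1=u_1,\qquad s_2=s_3=u_2,\qquad\gamma=\rho(\sqrt{u_2/u_1}-1)/\delta .$$
This point satisfies (2), and the value is $o_p(m)$. So each term of (3) is $o_p(m)$ at the MLE. Hence $\hat s_1,\hat s_3\to_p1$ and $\hat\gamma\to_p0$, and again $\hat B\to_pI$.

**Step 2: Mean parameters.** By Step 1, $J\to_p0$ uniformly over unit $\mathbf c\in\mathcal M$, and $\hat Q\le\|\hat B^{-1}\|Q=O_p(1)$. Lemma S.3 gives $\Delta\to_p0$ and $R\to_p1$, also uniformly. Each squared coordinate of $\mathbf c$ is bounded by a leverage. Lindeberg's theorem therefore gives $G\Rightarrow N(0,1)$, proving (a).

**Step 3: Joint normality.** The map $\theta\mapsto(\mu,B)$ is linear. In these coordinates, the squared information norm of an increment $(\mathbf f,F)$ is $|\mathbf f|^2+\frac12\|\Omega(F)\|_F^2$, and $\mathcal I^{-1}\dot\ell=(P_{\mathcal M}\mathbf e,H_0)$.

The estimation error differs from this by $(-P_{\mathcal M}\hat{\mathbf r},H-H_0)$. That difference is $o_p(1)$ in the information norm, by Step 2 and Lemma S.4.

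Any fixed linear combination of $\mathcal I^{-1/2}\dot\ell$ has the form $\mathbf f^\top\mathbf e+\mathbf e^\top\Omega(F)\mathbf e-\operatorname{tr}\Omega(F)$, with $\mathbf f\in\mathcal M$ and $|\mathbf f|+\|\Omega(F)\|_F\le C$. This is a weighted sum, over independent subjects, of centered square-integrable variables with fixed laws. The weights have bounded sum of squares and tend to zero uniformly, since $\|F\|\le C/\sqrt m$. Lindeberg's theorem proves (b). ∎

### S1.3 Proof of Theorem 2

**Step 1: Sufficiency.** If $\kappa\to0$, Lemmas S.2, S.3 and S.5 give $J=O_p(\kappa)$. Hence $\Delta\to_p0$ and $R\to_p1$. Also $G=\mathbf c_0^\top\mathbf e+o_p(1)$, and the coordinates of $\mathbf c_0$ tend to zero uniformly. Thus $Z=(G+\Delta)/\sqrt R\Rightarrow N(0,1)$.

**Step 2: An event on which the remeasured errors cluster.** Suppose $\kappa\not\to0$. Put $v_0=1/n_1+1/n_2$ and $k=\delta/\sqrt{v_0}$. Pass to a subsequence on which $m$ is constant, $k\to k_0\in(0,\infty]$, and $\rho$, $P_S$ and $n_1/(n_1+n_2)$ converge. We may take $\rho\ge0$, since the transformed problem keeps its form under $(\xi,\rho)\mapsto(-\xi,-\rho)$. We show that, for a large fixed $t$,
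$$\liminf P(|Z|>t)>2\Phi(-t).\tag{8}$$

Define
$$G_0=\frac{\bar\eta-\rho\bar\xi}{\sqrt{v_0}},\qquad G_1=\frac{u_2-u_1}{2\sqrt{v_0}},\qquad Q_0=|P_C\xi|^2-n_1\bar\xi^2+|P_T\eta|^2-n_2\bar\eta^2 .$$
By Lindeberg's theorem and Condition B, $(G_0,G_1)$ has a centered normal limit and $Q_0\Rightarrow\chi^2_{2p}$. These limits are independent, because $Q_0$ is a sum of squares of contrasts whose weights sum to zero. Deleting the $m$ remeasured subjects from the sums changes these statistics by $o_p(1)$, so they are also asymptotically independent of the pairs. The limit of $G_1$ has positive variance, because the errors have densities.

Let $\gamma_\pm=\lim(\pm1-\rho)/\delta$, so that $\gamma_+\in[0,1]$ and $\gamma_-\in[-\infty,-1]$. Choose a Lebesgue point $(\xi^*,\zeta^*)$ at which the density of $(\xi_i,\zeta_i)$ is positive, such that:

- $\xi^*\ne0$, and $\xi^*$ times the covariance of the limit of $(G_0,G_1)$ is nonnegative;
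- $\zeta^*\ne\gamma_\pm\xi^*$ for each finite $\gamma_\pm$.

This is possible because $\xi_i$ takes both signs. If $k_0<\infty$, then $\rho\to1$, and the limit of $G_0+\xi^*G_1$ has variance strictly greater than one.

Put $\varepsilon=t^{-A}$, where $A\ge3$ is chosen below. Let $\mathcal E$ be the event that:

1. all $m$ pairs lie within $\varepsilon$ of $(\xi^*,\zeta^*)$, and $u_3\ge c\varepsilon^2$;
2. $Q_0\le4p+1$ and $|G_1|\le t^2$;
3. if $k_0<\infty$, then $G_0+\xi^*G_1>t+\sqrt t$.

Conditionally on lying in the disc, the rescaled pairs become uniform in total variation as $\varepsilon\to0$. The ratio $u_3/\varepsilon^2$ is an almost surely positive function of the rescaled pairs. So, for small $c$ and large $t$, requirement 1 has probability at least $c'\varepsilon^{2m}$.

Requirements 2 and 3 have limiting probability at least $\exp(-c''t^2)$ for large $t$, with some $c''<1/2$. Hence, for any fixed $A$ and all large $t$,
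$$\liminf P(\mathcal E)\ge c't^{-2mA}e^{-c''t^2}>2\Phi(-t).$$

It remains to show that $|Z|>t$ on $\mathcal E$. The statements below hold on $\mathcal E$ outside an event of vanishing probability. Their constants do not depend on $t$ or $A$.

**Step 3: The MLE on this event.** Suppose $s_j=u_j+O(\sqrt{v_0\log t})$ for $j=1,2$, and $s_3\le1/2$. By (2), $\rho+\delta\gamma=\pm\sqrt{(s_2-\delta^2s_3)/s_1}$. Since $v_0/\delta\to0$, expansion gives
$$\gamma=\frac{\pm1-\rho}\delta\pm\frac{G_1+O(\sqrt{\log t})}k+O(s_3)+o_p(1).\tag{9}$$

Evaluate (3) at $s_1=u_1$, $s_2=u_2$, $s_3=\varepsilon^2t^4$, using the plus sign. Then $|\gamma|\le Ct^2$. Choose $\mathbf r\in\mathbf e+\mathcal M_0$ so that $r_\xi$, $r_\eta$ and $r_\zeta-\gamma r_{\xi,S}$ have mean zero. By requirement 1,
$$W(\gamma-g)^2+|P_S(r_\zeta-\gamma r_{\xi,S})|^2\le|r_\zeta-\gamma r_{\xi,S}|^2\le m\varepsilon^2(1+\gamma^2)\le Cs_3 .$$
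Also $ct^{-4}\le u_3/s_3\le1$, and the other two terms of $\Gamma$ total at most $2Q_0$. Thus (3) is at most $C\log t$ at this point, and hence at the MLE. Since $u_3\le\varepsilon^2$, we obtain
$$\hat s_3\le\varepsilon^2t^C,\qquad\hat\Gamma\le C\log t,\qquad \hat s_j=u_j+O(\sqrt{v_0\log t})\quad(j=1,2).$$

Fix $A$ so large that each of the finitely many terms $\varepsilon t^C$ in this proof is at most $t^{-2}$. Then (9) holds for $\hat\gamma$. By (4) and Lemma S.2, $\hat\gamma=O_p(1)$. So the minus sign is excluded when $\gamma_-=-\infty$, in particular when $k_0<\infty$. In all cases $|\hat\gamma|\le Ct^2$.

**Step 4: The z-statistic on this event.** Let $\mathbf f=\mathbf e-\hat{\mathbf r}\in\mathcal M$, so that $\hat a_0-a_0=\mathbf d^\top\mathbf f$ by (7). Lemma S.2 gives $|\mathbf f|\le|\Pi\mathbf e|+|\Pi\hat{\mathbf r}|=O_p(1)$.

Minimizing (3) over $\mathcal M_0$ shows that $\hat r_\xi$ and $\hat r_\eta$ have mean zero. Since $|\lambda_T-\mathbf 1/n_2|^2=d_T/n_2=o(v_0)$,
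$$\lambda_T^\top f_\eta-\rho\bar f_\xi=\sqrt{v_0}\,\{G_0+o_p(1)\}.$$
Condition B gives $\hat r_{\xi,S}=\xi_S+o_p(1)$. Furthermore,
$$|\lambda_S^\top(\hat r_\zeta-\hat\gamma\hat r_{\xi,S})|\le(q_S\hat s_3\hat\Gamma)^{1/2}\le\varepsilon t^C .$$
The weights $\lambda_S$ are bounded and sum to one. Therefore
$$\frac{\hat a_0-a_0}{\sigma_2\sqrt{v_0}}=G_0+o_p(1)+k\{\hat\gamma\xi^*-\zeta^*+O(t^{-2})+o_p(1)\}.\tag{10}$$
Lemma S.5, applied at $\hat\Sigma$, gives
$$\frac{\hat V}{\sigma_2^2v_0}\le\frac{\hat s_2(q_T+1/n_1)+\delta^2\hat s_3q_S}{v_0}\le1+o_p(1)+Ck^2t^{-4}.\tag{11}$$

If $k_0=\infty$, then (9) and the choice of $(\xi^*,\zeta^*)$ give $|\hat\gamma\xi^*-\zeta^*|\ge c$. Thus $|Z|\ge ct^2>t$ for large $t$.

If $k_0<\infty$, then (10) equals $G_0+\xi^*G_1+O(\sqrt{\log t})$, which exceeds $t+\sqrt t/2$. By (11), $Z>t$ for large $t$. This proves (8). ∎

### S1.4 Proof of Theorem 3

The bound is trivial for bounded $n_0$, so we may use Lemma S.2(b). Put
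$$\kappa_1=1/n_0+(\omega+\delta)/m .$$
The arithmetic–geometric mean inequality gives $\delta/m\le\kappa$. By Lemma S.5 and $\omega\le1$, it suffices to prove the bound $C\kappa_1$.

**Step 1: Bias of the covariance estimate.** If $\|H\|>1/2$, then $\|H\|\le3\operatorname{tr}\jmath(\hat B)\le3U/m$. This event therefore has probability $O(1/m)$ and contributes $O(1/m)$ to $E\|H\|$. By Cauchy–Schwarz, it also contributes $O(1/m)$ to $E\|H_0\|$.

On the complement, Lemma S.4 gives $\|H-H_0\|\le CY/m$, and $EY\le C$. Since $EH_0=0$, the matrix $\bar H=EH$ satisfies $\|\bar H\|\le C/m$.

**Step 2: Bias of the marginal variances.** The first-order condition in the direction $F=\hat B$ gives $\hat{\mathbf r}^\top\hat\Omega^{-1}\hat{\mathbf r}=N$. Hence
$$|\mathbf e|^2-N-\log\det\hat\Omega=\mathcal D(\mathbf e,I)-\mathcal D(\hat{\mathbf r},\hat B)\in[0,K].$$
Also $\operatorname{tr}\Omega(H)-\log\det\hat\Omega=\operatorname{tr}h(\hat\Omega)\in[0,U]$. Taking expectations,
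$$|n_1\ell_1(\bar H)+n_2\ell_2(\bar H)+m\bar H_{22}|\le C .$$
By Step 1, $m|\bar H_{22}|\le C$ and $|\ell_2(\bar H)-\ell_1(\bar H)|\le4\delta\|\bar H\|\le C\delta/m$. It follows that
$$|\ell_1(\bar H)|+|\ell_2(\bar H)|\le C(1/n_0+\delta/m).$$
Therefore $|\mathbf c^\top\Omega(\bar H)\mathbf c|\le\omega\|\bar H\|+|\ell_1(\bar H)|+|\ell_2(\bar H)|\le C\kappa_1$. Lemmas S.2 and S.3 now yield
$$E\Delta^2+E\jmath(R)+|ER-1|\le C\kappa_1 .\tag{12}$$

**Step 3: Normal approximation.** The pair $(\Delta,R)$ depends only on the projection of $\mathbf e$ on $\mathcal M^\perp$. It is therefore independent of $G\sim N(0,1)$. Replacing $\mathbf e$ by $-\mathbf e$ changes it to $(-\Delta,R)$. Thus, uniformly in $s$ and $t$,
$$P\{(s+G+\Delta)/\sqrt R\le t\}=E\Phi(t\sqrt R-s)+O(E\Delta^2).$$

For $s=0$, the first two derivatives of $y\mapsto\Phi(te^{y/2})$ are bounded uniformly in $t$ and $y$. Moreover, $(\log R)^2\le\jmath(R)$ and $0\le R-1-\log R\le\jmath(R)$. Taylor expansion in $\log R$ and (12) give the distributional bound.

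For the power, take $s=a_0/\sqrt V$ and $t=\pm z_\alpha$, and expand in $\sqrt R$. Since $2(\sqrt R-1)=R-1-(\sqrt R-1)^2$,
$$|E\Phi(\pm z_\alpha\sqrt R-s)-\Phi(\pm z_\alpha-s)|\le C\{|ER-1|+E(\sqrt R-1)^2\}.\tag{13}$$
The inequality $(\sqrt R-1)^2\le\jmath(R)$ and (12) complete the proof. ∎

### S1.5 Proof of Theorem 4

Let $\Sigma'$ correspond to $B=I+F$, where $\|\Omega(F)\|_F\le C\varepsilon$ and $\varepsilon$ is a small constant depending on $\alpha$. Let $P,P'$ be the laws under $\Sigma,\Sigma'$ with all means zero, and let $G,G'$ be the standardized oracle estimators.

For $p=0$, the oracle estimator is $\bar y_T-\bar y_S+\beta(\bar x_S-\bar x)$, with variance $\sigma_2^2(1/n_1+1/n_2)+\tau^2(1/m-1/n_1)$. Writing $w'=(1-m/n_1)w$, we obtain
$$G'=a(G+\gamma\sqrt{w'}X),\qquad a^{-2}=(1-w')s_2+w's_3 .$$
Here $X$ is the standardized difference $\bar\xi_S-\bar\xi$, which is independent of $G$ under $P$. It is omitted if $m=n_1$. Put $D=|a-1|+a|\gamma|\sqrt{w'}$, so that $D=O(\varepsilon)$.

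**Step 1: Every test loses order $D^2$.** Let $\phi_0=1\{|G|>z_\alpha\}$. The alternatives $\mu=\pm\mathbf c$ have $a_0=\pm\sqrt V$ and likelihood ratios $e^{\pm G-1/2}$. Comparing the size and average power of $\phi$ with those of $\phi_0$ gives
$$E\big[|\phi_0-\phi|\,|\cosh G-\cosh z_\alpha|\big]=E\big[(\phi_0-\phi)(\cosh G-\cosh z_\alpha)\big]\le C\operatorname{err}(\phi,\Sigma).\tag{14}$$
The same holds under $P'$, with $G'$ and $\phi_0'=1\{|G'|>z_\alpha\}$.

Choose $\varsigma=\pm1$ with $\varsigma(a-1)\ge0$. Change the sign of $X$, if necessary, so that its coefficient in $\varsigma G'$ is nonnegative. With $c_1=\min(z_\alpha/2,1)/3$, let
$$\mathcal E=\{1\le X\le2,\ \ c_1D\le\varsigma(z_\alpha-G)\le2c_1D\}.$$
Then $P(\mathcal E)\ge cD$. On $\mathcal E$, both $G$ and $G'$ lie in $[z_\alpha/2,2z_\alpha]$, and $\varsigma(G'-z_\alpha)\ge c_1D$. Thus $|\phi_0-\phi|+|\phi_0'-\phi|\ge1$ there, and both differences of hyperbolic cosines are at least $cD$ in absolute value.

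With $M=\Omega(B)^{-1}-I$, the log likelihood ratio is
$$\log(dP'/dP)=-\tfrac12(\mathbf e^\top M\mathbf e-\operatorname{tr}M)-\tfrac12\operatorname{tr}h(\Omega(B)^{-1}).$$
Since $\|M\|_F=O(\varepsilon)$, its conditional second moment given $(G,X)$ is bounded on $\mathcal E$. Chebyshev's inequality gives $\int_{\mathcal E}\min(dP,dP')\ge cD$. Adding the two versions of (14) yields
$$\operatorname{err}(\phi,\Sigma)+\operatorname{err}(\phi,\Sigma')\ge cD^2 .$$

**Step 2: Choice of the perturbation.** The choice $F=\varepsilon I/\sqrt N$ gives $D^2\ge c/(n_1+n_2)$. By (6), it remains to find $F$ with $D^2\ge cw'/m$.

If $\delta^2n_0\le m$, take
$$F=\frac\varepsilon{\sqrt m}\left\{\begin{pmatrix}0&1\\1&0\end{pmatrix}-2\rho\delta\,1\{n_1<n_2\}\,I\right\}.$$
The functional $\ell_j(F)$ of the larger group vanishes, and the other satisfies $n_0\ell_j(F)^2\le4\varepsilon^2$. Hence $\|\Omega(F)\|_F\le C\varepsilon$. Also $\gamma\ge c/\sqrt m$, as required.

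If $\delta^2n_0>m$, take
$$F=\frac\varepsilon{\sqrt m}\begin{pmatrix}0&\delta\\ \delta&-2\rho\end{pmatrix}.$$
Then $\ell_1(F)=\ell_2(F)=0$, $\gamma=\varepsilon\delta/\sqrt m$ and $s_3=1-2\varepsilon\rho/\sqrt m-\gamma^2$. If $\delta^2\ge1/2$, the term in $\gamma$ suffices. Otherwise $m<n_1/2$, so $w'\ge1/6$, and $|s_3-1|\ge\varepsilon/\sqrt m$. Hence $|a-1|\ge c/\sqrt m$.

Using whichever perturbation gives the larger $D$ proves the theorem. ∎

### S1.6 Proof of Theorem 5

**Step 1: Level.** Condition on $\mathcal F=\sigma(\xi_i-\bar\xi:i\in C_1)$. This fixes the prediction weights $\lambda^+$ of the second regression and its residual space, and it is independent of $\bar\xi$. Substitution in the model gives
$$\hat y_T-\hat y_S-a_0=\sigma_2\lambda_T^\top\eta-\rho\sigma_2\bar\xi-\tau\lambda^{+\top}\zeta .$$
Given $\mathcal F$, this is centered normal and independent of $(s_T,s_S)$. Since $\rho^2\sigma_2^2=\sigma_2^2-\tau^2$, its variance is
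$$\tilde V=\sigma_2^2(q_T+1/n_1)+\tau^2(q_S^+-1/n_1).$$
Both terms are nonnegative, because $q_S^+\ge1/m$. Let $\vartheta$ be the share of the second term. The right side of (1) equals $z_\alpha^2\tilde V\tilde R$, where
$$\tilde R=(1-\vartheta)R_T+\vartheta R_S,\qquad z_\alpha^2R_A\sim t_{\nu_A}^2\chi^2_{\nu_A}/\nu_A\quad(A=T,S).$$
The function $r\mapsto2\Phi(-z_\alpha\sqrt r)$ is convex, and its expectation at each $R_A$ is $\alpha$. So the conditional type I error is at most $\alpha$. This last step is Banerjee's bound [13].

**Step 2: Power.** The standard bound $0\le t_\nu-z_\alpha\le C/\nu$ gives
$$|E(\tilde R\mid\mathcal F)-1|+E\{(\tilde R-1)^2\mid\mathcal F\}\le C(\vartheta/m+1/n_2).$$
By the expansion (13), the conditional rejection probability differs from $\pi(a_0/\tilde V^{1/2})$ by at most this order. Since $t\pi'(t)$ is bounded, replacing $\tilde V$ by $V$ costs at most $C|\log(\tilde V/V)|$.

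Partitioned regression gives $q_S^+=q_S+D_0^2/W$, where $D_0=\bar\xi-\lambda_S^\top\xi_S$. The variable $D_0$ is independent of $W$ and has variance $q_S-1/n_1$. For $m\ge p+4$,
$$E(D_0^2/W)\le q_S/(m-p-3)\le C(1+L)/m^2 .$$
By Lemma S.5, both $V$ and $\tilde V$ lie between $\sigma_2^2v$ and $\sigma_2^2v(1+L\kappa+wmD_0^2/W)$. Also $\vartheta\le wmq_S^+$. Hence, by (6),
$$E\vartheta/m+1/n_2+E|\log(\tilde V/V)|\le C(1+L)\kappa .\qquad∎$$
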